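\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathsf T}
\title{Entropy maximization for cube projections\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Eskenazis--Nayar--Tkocz conjecture, recently proved by Pang and Ky,
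identifies the one-dimensional projections of the cube that have the
largest entropy. We treat projections of every dimension. For each
orthogonal projection $P$, the entropy deficit of the projected cube is
equivalent, up to absolute constants, to the frame potential
$\sum_{i,j}P_{ij}^4$. Their ratio tends to $3/100$ as $\max_iP_{ii}\to0$,
uniformly in both dimensions. This reduces the maximal entropy problem in
dimension $k=o(n)$ to a Welch bound problem, and gives explicit asymptotics
whenever $k$ is not of order $\sqrt n$. For fixed $k$, we show that the
maximizers are spherical designs of every strength, up to errors smaller
than every power of $1/n$. For hyperplanes we find the exact maximizers in
every dimension. The main estimate extends to log-concave product
measures. Its proof uses the Marcus--Spielman--Srivastava partition theorem
to bound derivatives of the projected density independently of the dimension.
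\end{abstract}
\noindent\textbf{Keywords.} Differential entropy; cube projections; frame
potential; spherical designs; Edgeworth expansion.\\
\textbf{2020 Mathematics Subject Classification.} 60E15, 60F05, 94A17, 52A40, 42C15.

\section{Introduction}
Let $U$ be a uniform random point of $[-1,1]^n$. Let $E\subset\R^n$ be a
subspace of dimension $k\ge1$, and let $P=(P_{ij})$ be the orthogonal
projection onto $E$. The marginal $PU$ has covariance $\frac13I_E$ for every
$E$. With $h$ denoting differential entropy on $E$, its deficit
\[
 D(E)=\frac k2\log\frac{2\pi e}3-h(PU)
\]
is the relative entropy to the Gaussian law with that covariance. A subspace
of maximal entropy is thus a most Gaussian $k$-dimensional marginal of the cube.

For $k=1$, Eskenazis, Nayar and Tkocz \cite[Question~9]{ENT} asked whether
the main diagonals are the maximizers. Pang \cite{Pang} proved this for
$n\ge150$, and Ky \cite{Ky} completed the proof. For $k\ge2$ there is no
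obvious analogue of the diagonal, and the angles between the projected
coordinate vectors matter as well as their lengths. We show that one
explicit quantity accounts for both. Put
\[
 \cP(E)=\sum_{i,j=1}^nP_{ij}^4,\qquad \mu(E)=\max_iP_{ii}.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every $n$ and every
nonzero subspace $E\subset\R^n$,
\[
 c\,\cP(E)\le D(E)\le C\,\cP(E),
 \qquad
 \Bigl|D(E)-\frac3{100}\,\cP(E)\Bigr|\le C\mu(E)^{3/4}\,\cP(E).
\]
\end{theorem}

No relation between $k$ and $n$ is assumed. In particular, the second
estimate gives the leading term of $D(E)$ even when $D(E)$ is large, so
that the marginal is far from Gaussian.

\subsection{Frames, information and earlier work}
Identify $E$ with $\R^k$ and let $v_i$ be the projection of the $i$th
coordinate vector. Then $\sum_iv_iv_i^\T=I_k$ and $P_{ij}=\langle v_i,v_j\rangle$.
Such a family is called a \emph{Parseval frame}, and every Parseval frame
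arises in this way. The quantity $\cP(E)=\|\sum_iv_i^{\otimes4}\|^2$ is its
fourth frame potential. Tensor norms are Hilbert--Schmidt norms throughout.

\paragraph{Lines.}
For the line spanned by a unit vector $a$, we have $\cP=(\sum_ia_i^4)^2$.
The proofs in \cite{Pang,Ky} rest on the sign of the third logarithmic
derivative of the diagonal density, following a suggestion of Bartczak,
Nayar and Zwara \cite{BNZ}. They use the real line and an explicit candidate
in an essential way. The constant $3/100$ appears, for equal weights and
$k=1$, in the entropic Edgeworth expansion of Bobkov, Chistyakov and G\"otze
\cite{BCG}. That expansion concerns identically distributed summands in a
fixed dimension.

\paragraph{Higher-dimensional marginals.}
The minimization problem is classical: coordinate subspaces have the least
entropy, by the inequality of Zamir and Feder \cite{ZF}. The closest
precedent for Theorem~\ref{thm:main} that we know is due to Bubeck and
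Ganguly \cite{BG}, who extended the weighted entropic central limit theorem
of Artstein, Ball, Barthe and Naor \cite{ABBN} to arbitrary $k$. For the
cube their result gives
$D(E)\le Ck\,(\mu(E)+n\max_{i\ne j}P_{ij}^2)$. This bound is at least of
order $k^2/n$, whereas the least deficit has order $k^2/n^2+k^4/n^3$ by
Theorem~\ref{thm:max} below. Lower bounds in terms of cumulants, for
one-dimensional weighted sums, were recently obtained by Brazitikos,
Rapaport and Tkocz \cite{BRT}.

\subsection{The maximal entropy and the maximizers}
Let $D_{n,k}$ and $\cP_{n,k}$ be the minima of $D$ and $\cP$ over the
$k$-dimensional subspaces of $\R^n$. The first minimum is attained because
relative entropy is lower semicontinuous.

\begin{theorem}\label{thm:max}
For all $1\le k\le n$, the number $D_{n,k}$ lies between two positive
absolute multiples of $k^2/n^2+k^4/n^3$. If $k/n\to0$, then
$D_{n,k}\sim\frac3{100}\cP_{n,k}$. In particular, as $k/n\to0$,
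\[
 \frac{100}3\,D_{n,k}\sim
 \begin{cases}
 \dfrac{3k^3}{(k+2)n^2}&\text{if }k^2/n\to0,\\[9pt]
 \dfrac{k^4}{n^3}&\text{if }k^2/n\to\infty,\\[9pt]
 \dfrac{k^4}{n^3}+\dfrac{k^2}{n^2}&\text{if $k$ is a power of $4$ and $n/k$ is an integer at most $k/2+1$}.
 \end{cases}
\]
For a uniformly random subspace $E$ of dimension $k$, as $k/n\to0$,
\begin{equation}\label{eq:haar}
 \frac{100}3\,\E D(E)\sim\frac{k^4}{n^3}+\frac{3k(k+2)}{n^2}.
\end{equation}
\end{theorem}

Random subspaces are therefore asymptotically optimal when $k\to\infty$,
$k=o(n)$, and $k^2/n$ tends to zero or infinity. They can fail to be optimal
in between. In the third case the minimum is asymptotically attained by
mutually unbiased bases, and for $n\sim k^2/2$ the mean deficit of a random
subspace is larger by the factor $5/3$.

For fixed $k$, the potential $\cP$ has many minimizers, and the entropy
distinguishes between them. The next result describes the maximizers to all
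orders. Let $\sigma$ be the uniform probability measure on $S^{k-1}$.

\begin{theorem}\label{thm:design}
Fix $k$. For each $n\ge k$, let $(v_i)$ be the frame of a $k$-dimensional
subspace of maximal entropy. For every $N$ and every even polynomial $Q$ on $\R^k$,
\[
 \max_i\Bigl||v_i|^2-\frac kn\Bigr|=O(n^{-N}),\qquad
 \frac1n\sum_{i=1}^nQ\bigl(\sqrt{n/k}\,v_i\bigr)=\int Q\,d\sigma+O(n^{-N}).
\]
Conversely, suppose that the frame of a subspace $E$ satisfies $|v_i|^2=k/n$,
and satisfies the second relation with no error for all even $Q$ of degree
at most $2N+2$. Then $D(E)\le D_{n,k}+C_{k,N}n^{-N}$.
\end{theorem}

The condition of equal coordinate magnitudes thus becomes, for $k\ge2$, the
condition of equal lengths and equidistributed directions. For example, the
plane onto which the cube projects as a regular $2n$-gon has maximal entropy
up to an error smaller than every power of $1/n$. At the other end of the
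range of dimensions there is an exact answer.

\begin{theorem}\label{thm:hyperplane}
For $n\ge2$ and unit vectors $a\in\R^n$, the entropy of the projection of $U$
onto $a^\perp$ is a strictly Schur concave function of $(a_1^2,\ldots,a_n^2)$.
It is maximal exactly when $|a_i|=n^{-1/2}$ for all $i$.
\end{theorem}

We do not determine the exact maximizers at finite $n$ for $2\le k\le n-2$.
When $k/n\to\alpha\in(0,1)$, we determine $D_{n,k}$ only up to constant
factors. The Schur concavity for $k=1$ suggested by Madiman, Nayar and Tkocz
\cite{MNT} is not settled here.

\subsection{Log-concave summands and proof strategy}
Theorem~\ref{thm:main} is a case of an Edgeworth expansion whose error does
not depend on the dimension. Call
\begin{equation}\label{eq:sum}
 Y=\sum_{i=1}^nX_iv_i+\Gamma
\end{equation}
an \emph{admissible sum} if the $X_i$ are independent log-concave variables
of mean zero and variance one, the vectors $v_i\in\R^k$ satisfy
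$\sum_iv_iv_i^\T\preceq I_k$, and $\Gamma$ is an independent centered Gaussian
vector of covariance $I_k-\sum_iv_iv_i^\T$. Zero vectors $v_i$ are discarded.
Write $\mu=\max_i|v_i|^2$, and let $D(Y)$ be the relative entropy of $Y$ to
the standard Gaussian law. For $j\ge3$, the $j$th cumulant tensor of $Y$ is
$\kappa_j(Y)=\sum_i\kappa_j(X_i)v_i^{\otimes j}$.

\begin{theorem}\label{thm:general}
For each integer $m\ge3$ there are $\mu_0,C>0$, depending only on $m$, with
the following property. Let $Y$ be an admissible sum with $\mu\le\mu_0$ and
$\kappa_j(X_i)=0$ for all $i$ and $3\le j<m$. Put
\[
 K=\sum_{j=m}^{m+2}\frac{\|\kappa_j(Y)\|^2}{2\,j!},\qquad
 \Lambda=\sum_i|v_i|^{2m+4}.
\]
Then
\[
 |D(Y)-K|\le C\bigl(\mu^{(2m-5)/4}K+\sqrt{K\Lambda}+\Lambda\bigr).
\]
\end{theorem}

For $m=3$ the condition on the cumulants is empty. It follows from this
theorem that Theorem~\ref{thm:main} has an analogue for every non-Gaussian
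symmetric log-concave law; see Corollary~\ref{cor:iid}.

The proof does not expand the density $f$ of $Y$. Integration by parts
expresses the relative score $y+\nabla\log f$ through derivatives of $f$
along the individual vectors $v_i$. We compare these derivatives with Hermite
polynomials, and bound the error by the relative score itself. The resulting
inequality closes when $\mu$ is small. It requires bounds on all directional
derivatives of $f$ that are uniform in $k$. These are the main difficulty,
since the $X_i$ may have infinite Fisher information. We obtain them in
Section~\ref{sec:smooth} by splitting the frame into many spanning subframes,
and by writing a given direction as a combination of those $v_i$ whose
coefficients $X_i$ are conditionally smooth.

\paragraph{Borrowed ideas.}
Cumulant expansions by integration by parts go back to Barbour
\cite{Barbour}. Conditioning to expose a smooth component is used by Bally
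and Caramellino \cite{BC}. Taking one derivative from each of several
independent summands is a device of \cite{BCGFisher}. The pairing of the score
with Hermite polynomials, followed by integration along the
Ornstein--Uhlenbeck flow, is used for lower bounds in \cite{BRT}. The proofs
below do not rely on \cite{Pang,Ky} or on computer calculations.

\section{From small coefficients to smooth densities}\label{sec:smooth}
We use three standard properties of a log-concave variable $X$ of mean zero
and variance one. Its density is at most $1$, and $\E|X|^p\le C_p$
\cite[Section~5]{LV}. It satisfies the Poincar\'e inequality
$\Var\phi(X)\le12\,\E\phi'(X)^2$ \cite{Bobkov}. The moment bound applies to
$\langle u,Y\rangle$ whenever $Y$ is an admissible sum and $|u|=1$, since this
variable is log-concave too. We write $\|\cdot\|_p$ for the $L^p$ norm of a
random variable or vector.

\begin{proposition}[Directional smoothness]\label{prop:smooth}
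For all integers $L,p\ge2$ there are $\mu_0,C>0$ such that the following holds
for every admissible sum with $\mu\le\mu_0$. Given a unit vector $u$, an index
$i$ and $1\le j\le L$, there is a random variable $S$, on an extension of the
probability space, that is independent of $X_i$ and satisfies $\|S\|_p\le C$ and
\begin{equation}\label{eq:weight}
 \E\bigl[w(X_i)\,\partial_u^j\phi(Y)\bigr]=\E\bigl[w(X_i)\,S\,\phi(Y)\bigr]
\end{equation}
for all $\phi\in C_c^\infty(\R^k)$ and all $w$ with $\E w(X_i)^2<\infty$.
\end{proposition}

\subsection{Smooth conditional laws}
We first write each summand as a mixture of smooth densities with a random scale.

\begin{lemma}\label{lem:split}
Let $p\ge2$ be an integer and let $X$ be log-concave with variance one. On an
extension of the probability space there are a random element $\Theta$ and a
function $\omega$ of $\Theta$, uniformly distributed on $(0,1)$, such that the
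conditional law of $X$ given $\Theta$ has a compactly supported $C^1$ density
$\pi_\Theta$. Its score $\zeta=-\pi_\Theta'(X)/\pi_\Theta(X)$ satisfies
\[
 \E\bigl[|\zeta|^p\mid\Theta\bigr]^{1/p}\le C_p\,\omega^{-2}.
\]
\end{lemma}
\begin{proof}
Let $(X,H)$ be uniform under the graph of the density of $X$. Given $H$, the
variable $X$ is uniform on an interval, of length $\ell_1$ say. Since the
density is at most $1$, we have $\Pr(\ell_1\le s)\le s$. Let $Z\in(0,1)$ be the
relative position of $X$ in this interval.

Put $x_j=2^{j-1}$ for $j\le0$ and $x_j=1-2^{-j-1}$ for $j\ge0$. Both gaps
adjacent to $x_j$ have length between $2^{-|j|-2}$ and $2^{-|j|-1}$. Let
$\psi(x)=x^p/(x^p+(1-x)^p)$, and define
\[
 \chi_j(x)=\psi\Bigl(\frac{x-x_{j-1}}{x_j-x_{j-1}}\Bigr)\text{ on }[x_{j-1},x_j],
 \qquad
 \chi_j(x)=\psi\Bigl(\frac{x_{j+1}-x}{x_{j+1}-x_j}\Bigr)\text{ on }[x_j,x_{j+1}],
\]
with $\chi_j=0$ elsewhere. These $C^1$ functions sum to $1$ on $(0,1)$, and
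$\int\chi_j=(x_{j+1}-x_{j-1})/2$. Choose an integer $\nu$ with
$\Pr(\nu=j\mid X,H)=\chi_j(Z)$, and put $\ell_2=2^{-|\nu|}$. Summing a geometric
series gives $\Pr(\ell_2\le s)\le2s$.

Given $(H,\nu)$, the density of $Z$ is proportional to $\chi_\nu$. Because
$\int_0^1|\psi'|^p\psi^{1-p}<\infty$, the conditional score of $X$ has $L^p$
norm at most $C_p/\ell$, where $\ell=\ell_1\ell_2$. The distribution function
$F$ of $\ell$ satisfies $F(s^2)\le3s$. Take an independent uniform variable
$\xi$ on $(0,1)$ and set
\[
 \Theta=(H,\nu,\xi),\qquad \omega=(1-\xi)F(\ell-)+\xi F(\ell).
\]
Then $\omega$ is uniform and $\omega\le F(\ell)\le3\sqrt\ell$.
\end{proof}

\subsection{Avoiding the small scales}
A shift in the direction $u$ can be produced by any coefficients with
$\sum_ic_iv_i=u$. We must choose them so that $c_i$ is small whenever $\omega_i$
is small. A fixed choice does not suffice, because $\omega_i^{-4}$ is not
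integrable. The next lemma passes the problematic part of $u$ from one subframe
to another.

\begin{lemma}\label{lem:route}
Let $p\ge2$ be an integer and $0<\lambda<1$. Suppose that a finite family
$(v_i)$ in $\R^k$ with $\sum_iv_iv_i^\T\preceq I_k$ is partitioned into $4p$
groups $g$, each satisfying $A_g:=\sum_{i\in g}v_iv_i^\T\succeq\lambda I_k$. Let
the $\omega_i$ be independent and uniform on $(0,1)$. For every unit vector $u$
there are measurable functions $c_i$ of $(\omega_l)_l$ such that
\[
 \sum_ic_iv_i=u,\qquad
 \Bigl\|\Bigl(\sum_ic_i^2\omega_i^{-4}\Bigr)^{1/2}\Bigr\|_p\le C_{p,\lambda}.
\]
\end{lemma}
\begin{proof}
We shall use repeatedly the inequality
\begin{equation}\label{eq:bessel}
 \Bigl|\sum_id_iv_i\Bigr|^2\le\sum_id_i^2,
\end{equation}
which holds whenever $\sum_iv_iv_i^\T\preceq I_k$. Put $\eta=\lambda^p/2$. The
construction proceeds in rounds $a=1,2,\ldots$, and each round visits the $4p$
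groups in a fixed order. We keep a residual vector $z$, initially equal to $u$,
and coefficients $c_i$, initially zero. On visiting $g$ in round $a$, write
\[
 z=\sum_{i\in g}d_iv_i,\qquad d_i=\langle A_g^{-1}z,v_i\rangle,\qquad
 \sum_{i\in g}d_i^2=\langle A_g^{-1}z,z\rangle\le\frac{|z|^2}\lambda.
\]
For each $i\in g$ with $\omega_i>\eta^a$, add $d_i$ to $c_i$. The other terms
form the new residual $z'$. Since $\min_i\omega_i>0$, the residual vanishes
after finitely many visits, and then $\sum_ic_iv_i=u$.

Let $\mathcal F$ be generated by the comparisons made before the present visit.
The numbers $d_i$ are $\mathcal F$-measurable. For $i\in g$, the earlier
comparisons reveal only which of the events $\{\omega_i\le\eta^b\}$, $b<a$,
occur. Hence $\Pr(\omega_i\le\eta^a\mid\mathcal F)\le\eta$. By \eqref{eq:bessel},
\[
 |z'|^2\le\lambda^{-1}|z|^2,\qquad
 \E[|z'|^2\mid\mathcal F]\le\eta\lambda^{-1}|z|^2.
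\]
Together these give $\|z'\|_p\le\eta^{1/p}\lambda^{-1/2}\|z\|_p$. The factor is
less than one, and its $4p$th power is $\eta^2/4$. Thus
$\|z\|_p\le(\eta^2/4)^{a-1}$ throughout round $a$.

In the norm $(\sum_ic_i^2\omega_i^{-4})^{1/2}$, the increment made at a visit in
round $a$ is at most $\eta^{-2a}\lambda^{-1/2}|z|$. The triangle inequality
bounds the $L^p$ norm of the total by
$4p\,\lambda^{-1/2}\eta^{-2}\sum_{a\ge1}4^{1-a}$.
\end{proof}

The required groups come from the solution of the Kadison--Singer problem.

\begin{theorem}[Marcus--Spielman--Srivastava {\cite[Corollary~1.5]{MSS}}]\label{thm:MSS}
Suppose that $\sum_iv_iv_i^\T=I_k$ and $|v_i|^2\le\delta$ for all $i$. For every
positive integer $M$, the indices can be partitioned into $M$ groups $g$ with
$\|\sum_{i\in g}v_iv_i^\T\|_{\mathrm{op}}\le(M^{-1/2}+\delta^{1/2})^2$.
\end{theorem}

If $\delta\le1/(36M^3)$, subtracting the other $M-1$ groups from the identity
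shows that each group satisfies $\sum_{i\in g}v_iv_i^\T\succeq I_k/(2M)$.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Put $M=4p(L+1)$ and $\mu_0=1/(36M^3)$. Write $\Gamma$ as a finite sum of
independent standard Gaussian variables multiplied by vectors of squared length
at most $\mu_0$. We may then assume that $\Gamma=0$ and that $(v_l)$ is a
Parseval frame. Partition it into $M$ groups by Theorem~\ref{thm:MSS}, and
arrange the groups into $L+1$ batches of $4p$ groups each. Apply
Lemma~\ref{lem:split} independently to each $X_l$, obtaining
$\Theta_l,\omega_l,\zeta_l$.

For a batch $B$, take the coefficients of Lemma~\ref{lem:route} with
$\lambda=1/(2M)$, and put $S_B=\sum_{l\in B}c_l\zeta_l$. Given the $\Theta_l$, the
$c_l$ are constants and the $\zeta_l$ are independent and centered. The
Marcinkiewicz--Zygmund and Minkowski inequalities give
\[
 \|S_B\|_p\le C\,\Bigl\|\Bigl(\sum_{l\in B}c_l^2\omega_l^{-4}\Bigr)^{1/2}\Bigr\|_p\le C.
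\]
Condition on the $\Theta_l$ and on all variables outside $B$, and integrate by
parts in each $X_l$, $l\in B$. Since $\partial_u=\sum_{l\in B}c_l\partial_{v_l}$,
we obtain
\[
 \E[W\,\partial_u\phi(Y)]=\E[W\,S_B\,\phi(Y)]
\]
for every integrable $W$ determined by the variables outside $B$. At least $L$
batches avoid the index $i$. Use $j$ of them in succession, and let $S$ be the
product of their variables $S_B$. These are independent, so $\|S\|_p\le C^j$.
\end{proof}

\section{An equation for the score}\label{sec:score}
In this section $Y$ is an admissible sum whose Gaussian part is nondegenerate.
Its density $f$ is then smooth and positive. None of the constants depends on
the size of the Gaussian part. Norms of functions on $\R^k$ are taken with
respect to the law of $Y$. Define the relative score and the relative Fisher
information by
\[
 r(y)=y+\nabla\log f(y),\qquad J(Y)=\|r\|_2^2.
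\]
For a unit vector $u$, put $s_{u,j}=(-\partial_u)^jf/f$. Taking $w=1$ in
\eqref{eq:weight} gives $s_{u,j}(Y)=\E[S\mid Y]$. Hence
\begin{equation}\label{eq:scores}
 \|s_{u,j}\|_p\le C_{L,p}\qquad(j\le L)
\end{equation}
whenever $\mu\le\mu_0(L,p)$. In particular $J(Y)$ is finite. For every polynomial
vector field $T$, integration by parts with a cutoff gives
\begin{equation}\label{eq:pairing}
 \E\langle r(Y),T(Y)\rangle=\E\bigl[\langle Y,T(Y)\rangle-\dv T(Y)\bigr].
\end{equation}

\begin{lemma}\label{lem:equation}
Fix $L\ge3$ and put $u_i=v_i/|v_i|$. If $\mu\le\mu_0(L)$, then
\begin{equation}\label{eq:equation}
 r=\sum_iv_i\biggl(\sum_{j=3}^L\frac{\kappa_j(X_i)}{(j-1)!}\,|v_i|^{j-1}s_{u_i,j-1}
       +|v_i|^LR_i\biggr),\qquad \|R_i\|_2\le C_L.
\end{equation}
\end{lemma}
\begin{proof}
Let $X=X_i$, and consider smooth functions $\phi$ on $\R$ whose derivatives of
all orders are bounded. By the Poincar\'e inequality and the Riesz representation
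theorem, each square-integrable $w$ has a companion $\widetilde w$ with
\[
 \Cov(w(X),\phi(X))=\E[\widetilde w(X)\phi'(X)],\qquad
 \|\widetilde w(X)\|_2\le\sqrt{12}\,\|w(X)\|_2.
\]
Starting with $w_0(x)=x$ and $w_{l+1}=\widetilde w_l$, we obtain
\[
 \E[X\phi(X)]=\sum_{l=1}^{L-1}\E w_l(X)\,\E\phi^{(l)}(X)+\E[w_L(X)\phi^{(L)}(X)].
\]
Take $\phi(x)=e^{\mathrm itx}$, divide by $\E e^{\mathrm itX}$ and expand at
$t=0$. This shows that $\E w_l(X)=\kappa_{l+1}(X)/l!$ for $l<L$.

Now let $\phi\in C_c^\infty(\R^k)$. Apply this formula to each $X_i$ in
$\E[Y\phi(Y)]$, with the other variables fixed, and apply Gaussian integration
by parts to $\Gamma$. The first derivatives add up to $\E\nabla\phi(Y)$, because
$Y$ has identity covariance. Moreover
$\E[Y\phi(Y)]-\E\nabla\phi(Y)=\E[r(Y)\phi(Y)]$. The derivatives of orders
$2,\ldots,L-1$ give the sum over $j$ in \eqref{eq:equation}. By
\eqref{eq:weight}, the remainder gives $R_i(Y)=\E[w_L(X_i)S\mid Y]$, and
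independence yields $\|R_i\|_2\le12^{L/2}\|S\|_2$.
\end{proof}

For the Gaussian density, $s_{u,j}$ is the Hermite polynomial
$H_j(\langle u,y\rangle)$, where $H_j=(x-d/dx)^j1$. The next lemma shows that an
approximation of the first score extends to the higher scores with almost no loss.

\begin{lemma}\label{lem:interpolation}
For every $j\ge1$ and $0<\theta<1$ there is an integer $N_0\ge2$ with the
following property. Let $u$ be a unit vector and $b$ a smooth function on $\R^k$.
Suppose that $\|s_{u,l}\|_{N_0}\le B$ and $\|\partial_u^lb\|_{N_0}\le B$ for
$0\le l\le N_0$. Then
\[
 \|s_{u,j}-(b-\partial_u)^j1\|_2\le C_{j,\theta,B}\,\|s_{u,1}-b\|_2^\theta.
\]
\end{lemma}
\begin{proof}
Omit $u$ from the notation, and fix an integer $M\ge j/(1-\theta)$. Let
$\mathcal A$ be the algebra of polynomials in the $s_l$ and the $\partial^lb$. It
is closed under $\partial$, since $s_{l+1}=(s_1-\partial)s_l$. Only finitely many
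elements of $\mathcal A$ occur below, and they depend only on $j$ and $M$. For
$N_0$ large enough, H\"older's inequality bounds all their $L^2$ norms in terms
of $B$.

Put $q_l=(\partial-s_1/2)^l(s_1-b)$, so that
$\partial^l(\sqrt f\,q_0)=\sqrt f\,q_l$. Plancherel's theorem and H\"older's
inequality, applied to $\sqrt f\,q_0$ with Lebesgue measure, give
\[
 \|q_l\|_2\le\|q_0\|_2^{1-l/M}\|q_M\|_2^{l/M}\qquad(l\le M).
\]
Put $g_l=(b-\partial)^l1$ and $e_l=s_l-g_l$. Then
\[
 e_1=q_0,\qquad e_{l+1}=(s_1-\partial)e_l+g_lq_0,\qquad
 \partial q_l=q_{l+1}+\tfrac12s_1q_l.
\]
By induction, $e_j=\sum_{l<j}A_lq_l$ with $A_l\in\mathcal A$. Another application
of H\"older's inequality gives
\[
 \|A_lq_l\|_2\le\|q_l\|_2^{1-1/M}\|A_l^Mq_l\|_2^{1/M}
 \le C\|q_0\|_2^{(1-l/M)(1-1/M)}.
\]
The exponent is at least $1-j/M\ge\theta$, and $\|q_0\|_2\le2B$.
\end{proof}

\begin{proposition}\label{prop:fisher}
Under the hypotheses of Theorem~\ref{thm:general}, with a nondegenerate Gaussian
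part, put $\beta=(2m-5)/4$ and $K'=\sum_{j=m}^{m+2}\|\kappa_j(Y)\|^2/(j-1)!$. Then
\[
 |J(Y)-K'|\le C\bigl(\mu^\beta K'+\sqrt{K'\Lambda}+\Lambda\bigr).
\]
\end{proposition}
\begin{proof}
Write $J=J(Y)$ and define
\[
 T(y)=\sum_iv_i\sum_{j=m}^{m+2}\frac{\kappa_j(X_i)}{(j-1)!}\,|v_i|^{j-1}
        H_{j-1}(\langle u_i,y\rangle).
\]
We first estimate $r-T$. Put $a_i=|v_i|^2$ and
$x_i=\|\langle u_i,r\rangle\|_2^2$, so that $\sum_ia_ix_i\le J$. We have
$s_{u_i,1}-\langle u_i,y\rangle=-\langle u_i,r\rangle$. By \eqref{eq:scores},
Lemma~\ref{lem:interpolation} applies with $b=\langle u_i,y\rangle$ and
$\theta=1-1/(2m+2)$, provided $\mu_0$ is small enough. Use \eqref{eq:equation}
with $L=m+2$, followed by \eqref{eq:bessel}, to get
\[
 \|r-T\|_2^2\le C\sum_i\bigl(a_i^{m-1}x_i^\theta+a_i^{m+2}\bigr).
\]
The choice of $\theta$ gives
\[
 a_i^{m-1}x_i^\theta=a_i^{m-5/2}(a_ix_i)^\theta(a_i^{m+2})^{1-\theta}
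 \le\mu^{2\beta}(a_ix_i+a_i^{m+2}).
\]
Therefore
\begin{equation}\label{eq:self}
 \|r-T\|_2^2\le C(\mu^{2\beta}J+\Lambda).
\end{equation}

Next we compute the pairing of $r$ with $T$ exactly. The variable
$Z_i=\langle u_i,Y\rangle$ has mean zero and variance one, and its cumulants of
orders $3,\ldots,m-1$ vanish. Near $t=0$,
\[
 \sum_{j\ge0}\E H_j(Z_i)\frac{t^j}{j!}=\E e^{tZ_i-t^2/2}
 =\exp\Bigl(\sum_{j\ge m}\kappa_j(Z_i)\frac{t^j}{j!}\Bigr).
\]
Hence $\E H_j(Z_i)=\kappa_j(Z_i)$ for $m\le j\le2m-1$, which includes
$j\le m+2$. Also $|v_i|^j\kappa_j(Z_i)=\langle v_i^{\otimes j},\kappa_j(Y)\rangle$.
Formula \eqref{eq:pairing} and the Hermite recurrence now give
\[
 \E\langle r,T\rangle
 =\sum_{j=m}^{m+2}\sum_i\frac{\kappa_j(X_i)}{(j-1)!}\,|v_i|^j\,\E H_j(Z_i)=K'.
\]
Together with \eqref{eq:self}, this yields
\[
 |J-K'|=|\E\langle r,r-T\rangle|\le C\bigl(\mu^\beta J+\sqrt{J\Lambda}\bigr).
\]
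Since $J$ is finite, for small $\mu_0$ this implies $J\le C(K'+\Lambda)$.
Substituting this bound on the right completes the proof.
\end{proof}

\section{Completion of the entropy estimate}\label{sec:completion}
For an admissible sum $Y$ and an independent standard Gaussian vector $G$, put
$Y_t=\sqrt t\,Y+\sqrt{1-t}\,G$. For $0<t<1$ this is an admissible sum with vectors
$\sqrt t\,v_i$ and a nondegenerate Gaussian part. We use de Bruijn's identity in
its integrated form (see \cite[Section~3.1]{BG}):
\begin{equation}\label{eq:debruijn}
 D(Y)=\int_0^1J(Y_t)\,\frac{dt}{2t}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Passing from $Y$ to $Y_t$ multiplies $\mu$ by $t$, the number $\|\kappa_j\|^2$ by
$t^j$, and $\Lambda$ by $t^{m+2}$. Since $K'\le2(m+2)K$,
Proposition~\ref{prop:fisher} gives
\[
 \Bigl|J(Y_t)-\sum_{j=m}^{m+2}\frac{t^j\|\kappa_j(Y)\|^2}{(j-1)!}\Bigr|
 \le Ct^m\bigl(\mu^\beta K+\sqrt{K\Lambda}+\Lambda\bigr).
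\]
Insert this into \eqref{eq:debruijn}.
\end{proof}

It remains to remove the restriction on $\mu$.

\begin{corollary}\label{cor:iid}
Let the $X_i$ have a common non-Gaussian log-concave law. Let $c_m$ be its first
nonzero cumulant of order $m\ge3$, and suppose that $m$ is even, as it is for a
symmetric law. There are $c,C>0$, depending only on the law, such that every
admissible sum satisfies
\[
 c\,\cP_m\le D(Y)\le C\,\cP_m,\qquad
 \Bigl|D(Y)-\frac{c_m^2}{2\,m!}\,\cP_m\Bigr|\le C\mu^{3/4}\cP_m,
 \qquad \cP_m:=\sum_{i,l}\langle v_i,v_l\rangle^m.
\]
\end{corollary}
\begin{proof}
We have $\|\kappa_m(Y)\|^2=c_m^2\cP_m$. Since $|\langle v_i,v_l\rangle|\le\mu$ and
$m$ is even,
\[
 \|\kappa_{m+1}(Y)\|^2+\|\kappa_{m+2}(Y)\|^2\le C\mu\cP_m,\qquad
 \Lambda\le\mu^2\cP_m.
\]
As $m\ge4$, Theorem~\ref{thm:general} gives the second assertion when
$\mu\le\mu_0$. For a general sum and $t\le\mu_0$, the data processing inequality
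then gives
\[
 D(Y)\ge D(Y_t)\ge\Bigl(\frac{c_m^2}{2\,m!}-Ct^{3/4}\Bigr)t^m\cP_m.
\]
A sufficiently small fixed $t$ proves the lower bound.

For the upper bound, let $\mathcal H=\{i:|v_i|^2>\mu_0\}$, so that
$|\mathcal H|\le\mu_0^{-m}\cP_m$. Replace the $X_i$, $i\in\mathcal H$, one at a
time by independent standard Gaussian variables $G_i$. Let $W$ be the sum of the
other terms at one such step. Adding an independent term does not decrease
entropy, and mutual information obeys the data processing inequality. Thus
\begin{align*}
 h(W+G_iv_i)-h(W+X_iv_i)
 &\le h(W+(X_i+G_i)v_i)-h(W+X_iv_i)\\
 &=I\bigl(G_i;W+(X_i+G_i)v_i\bigr)\\
 &\le I(G_i;X_i+G_i)=h(X_i+G_i)-h(X_i).
\end{align*}
The last expression is at most $\frac12\log(4\pi e)$, because the density of
$X_i$ is at most $1$. The final vector $Y'$ is an admissible sum with the
vectors $v_i$, $i\notin\mathcal H$. Its potential is at most $\cP_m$, and the
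case already proved applies to it. Consequently
$D(Y)\le D(Y')+C|\mathcal H|\le C\cP_m$. This bound also implies the second
assertion when $\mu>\mu_0$.
\end{proof}

The variable $\sqrt3\,U_1$ has variance one and fourth cumulant $-6/5$. Since
$(6/5)^2/48=3/100$, Corollary~\ref{cor:iid} proves Theorem~\ref{thm:main}.

\section{The maximal entropy in growing dimension}\label{sec:max}
We now prove Theorem~\ref{thm:max}. Write
$\Sigma_j=\int x^{\otimes j}\,d\sigma(x)$. We use two existence results.
For $k\ge2$ and every $t$, Seymour and Zaslavsky \cite{SZ} proved that for all
sufficiently large $n$ there are $n$ points of $S^{k-1}$ whose average agrees with
$\sigma$ on polynomials of degree at most $t$. Such a set is a spherical
$t$-design. For $t\ge2$, multiplying it by $\sqrt{k/n}$ gives a Parseval frame.
We need only even polynomials, for which the case $k=1$ is trivial. Second, if
$k$ is a power of $4$, then $\R^k$ has $k/2+1$ mutually unbiased bases \cite{CCKS}.
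These are orthonormal bases such that vectors from different bases have inner
product $\pm k^{-1/2}$.

\subsection{The frame potential}
The following are the classical Welch bounds \cite{Welch}, in the form needed for
vectors of unequal lengths. For $n\ge2$,
\begin{equation}\label{eq:welch}
 \cP_{n,k}\ge\frac{3k^3}{(k+2)n^2},\qquad
 \cP_{n,k}\ge\frac{k^4}{n^3}+\frac{k^2(n-k)^2}{n^3(n-1)}.
\end{equation}
To check them, put $s=\sum_i|v_i|^4\ge k^2/n$. We have
$\|\Sigma_4\|^2=3/(k(k+2))$ and
$\langle\Sigma_4,v^{\otimes4}\rangle=\|\Sigma_4\|^2|v|^4$. Cauchy--Schwarz gives
$\cP\ge\|\Sigma_4\|^2s^2$, which proves the first bound. Equality holds for a
rescaled $4$-design. For the second, $\sum_{i\ne j}P_{ij}^2=k-s$ gives
\[
 \cP\ge\frac{s^2}n+\frac{(k-s)^2}{n(n-1)},
\]
and the right side increases for $s\ge k/n$.

For a uniformly random subspace, $P_{11}$ has the beta moments
$\E P_{11}^j=\prod_{l<j}\frac{k+2l}{n+2l}$. Given $P_{11}$, the vector
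$(P_{12},\ldots,P_{1n})$ is uniform on the sphere of squared radius
$P_{11}(1-P_{11})$. Hence
\begin{equation}\label{eq:haar-potential}
 \E\cP(E)=n\,\E P_{11}^4+\frac{3n}{n+1}\,\E\bigl[P_{11}^2(1-P_{11})^2\bigr].
\end{equation}
This is always at most $C(k^4/n^3+k^2/n^2)$. Together with \eqref{eq:welch} and
Theorem~\ref{thm:main}, it proves the first assertion of Theorem~\ref{thm:max}.

When $k/n\to0$, expression \eqref{eq:haar-potential} is asymptotic to
$k^4/n^3+3k(k+2)/n^2$. We can now evaluate $\cP_{n,k}$ in the three cases of the
theorem. By passing to subsequences, we may assume that $k$ is fixed or tends to
infinity. If $k^2/n\to0$, the first bound in \eqref{eq:welch} is attained by
designs for fixed $k$, and asymptotically by random subspaces for $k\to\infty$.
If $k^2/n\to\infty$, random subspaces asymptotically attain the second bound. In
the third case, take $n/k$ mutually unbiased bases and multiply them by
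$\sqrt{k/n}$. This Parseval frame has potential $k^4/n^3+k^2(n-k)/n^3$, which is
asymptotic to the second bound.

\subsection{Passage to entropy}
Assume $k/n\to0$, and fix $0<\delta<1$. For a random subspace, Markov's inequality
with $j=\lceil\log n\rceil$ gives
\[
 \Pr(\mu(E)>\delta)\le n\Bigl(\frac{k+2j}{\delta n}\Bigr)^j\le n^{-5}
\]
for large $n$. Since $\cP(E)\le n$ and $\E\cP(E)\ge n^{-2}$, Theorem~\ref{thm:main}
implies $\E D(E)\sim\frac3{100}\E\cP(E)$. This proves \eqref{eq:haar}.

It remains to show that $D_{n,k}\sim\frac3{100}\cP_{n,k}$. Along a subsequence,
$k^4/n^3$ either tends to zero or is bounded away from zero. In the first case,
every minimizer of $D$ or of $\cP$ satisfies
$\mu(E)^4\le\cP(E)\le C\cP_{n,k}\to0$, and Theorem~\ref{thm:main} gives the claim.

In the second case $k^2/n\to\infty$, so $\cP_{n,k}\sim k^4/n^3$. The upper bound
for $D_{n,k}$ follows from \eqref{eq:haar}. For the lower bound, let $E$ minimize
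$D$ and put $\mathcal H=\{i:P_{ii}>\delta\}$. Then
\[
 |\mathcal H|\le\delta^{-4}\cP(E)\le C\delta^{-4}k^4/n^3=o(k).
\]
The subspace $E'=\{x\in E:x_i=0\text{ for }i\in\mathcal H\}$ has dimension
$k-o(k)$ and satisfies $\mu(E')\le\delta$. Projection onto $E'$ does not increase
relative entropy. Theorem~\ref{thm:main} and \eqref{eq:welch} therefore give, for
small $\delta$,
\[
 D_{n,k}\ge D(E')\ge\Bigl(\frac3{100}-C\delta^{3/4}\Bigr)(1-o(1))\frac{k^4}{n^3}.
\]
Letting $\delta\downarrow0$ completes the proof of Theorem~\ref{thm:max}.

\section{The maximizers in fixed dimension}\label{sec:design}
Fix $k$ and an integer $N\ge2$, and put $L=2N+2$. Constants may now depend on $k$
and $N$. Let $X_i=\sqrt3\,U_i$. Its odd cumulants vanish. Its even cumulants are
$c_j=12^{j/2}B_j/j$, where $B_j$ is a Bernoulli number, so none of them is zero.
For an admissible sum, write $\kappa=(\kappa_4,\kappa_6,\ldots,\kappa_L)$ for its
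cumulant tensors. Since $\sum_i|v_i|^2\le k$,
\begin{equation}\label{eq:cumulant-size}
 \|\kappa_j\|\le|c_j|\,k\,\mu^{j/2-1}\qquad(j\ge3).
\end{equation}

\subsection{An expansion to all orders}
Iterating the score equation gives an expansion with an arbitrarily small error.
We need only its quadratic part and its invariance.

\begin{proposition}\label{prop:expansion}
There is an $O(k)$-invariant polynomial $F$ on the space of tuples $\kappa$ of
symmetric tensors, of the form
\[
 F(\kappa)=\sum_j\frac{\|\kappa_j\|^2}{2\,j!}+\text{terms of degree at least three},
\]
such that $|D(Y)-F(\kappa)|\le C\mu^N$ whenever $\mu\le\mu_0(k,N)$.
\end{proposition}
\begin{proof}
Suppose first that the Gaussian part is nondegenerate. Define vector fields by
$T_0=0$ and
\[
 T_{a+1}=\sum_iv_i\sum_{j=4}^L\frac{c_j}{(j-1)!}
   \bigl(\langle v_i,y-T_a\rangle-\partial_{v_i}\bigr)^{j-1}1.
\]
The term with index $j$ is homogeneous of degree $j$ in $v_i$, so its sum over $i$
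is a linear function of $\kappa_j$. By induction, $T_a$ is a universal
$O(k)$-equivariant polynomial in $(\kappa,y)$ that vanishes at $\kappa=0$. For
$a\ge1$, its part linear in $\kappa$ is the Hermite field $T_1$.

By \eqref{eq:cumulant-size}, the coefficients of $T_a$ as a polynomial in $y$ are
bounded. Lemma~\ref{lem:interpolation} thus applies with
$b=\langle u_i,y-T_a\rangle$ and $\theta=1-1/(2N)$. Equations \eqref{eq:equation}
and \eqref{eq:bessel} give
\[
 \|r-T_{a+1}\|_2^2\le C\sum_i\bigl(|v_i|^6\|r-T_a\|_2^{2\theta}+|v_i|^{2L}\bigr)
 \le C\bigl(\mu^2\|r-T_a\|_2^{2\theta}+\mu^{2N+1}\bigr).
\]
Starting from $\|r\|_2\le C$, which follows from \eqref{eq:scores}, we obtain
$\|r-T_a\|_2\le C\mu^{a/2}$ for $a\le2N$. Put $T=T_{2N}$. By \eqref{eq:pairing},
\[
 J(Y)=\E\bigl[\langle Y,T(Y)\rangle-\dv T(Y)\bigr]+O(\mu^N).
\]
The expectation is an invariant polynomial in finitely many cumulant tensors of
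$Y$. By \eqref{eq:cumulant-size}, replacing those of order greater than $L$ by
zero changes it by $O(\mu^N)$. Thus $J(Y)=\Phi(\kappa)+O(\mu^N)$ for an invariant
polynomial $\Phi$.

For any polynomial field $T$, the expectation of $\langle y,T\rangle-\dv T$ under
the standard Gaussian law is zero. Hence $\Phi$ has no constant or linear term,
and its quadratic part comes from $T_1$ alone. The computation in
Proposition~\ref{prop:fisher} identifies that part as
$\sum_j\|\kappa_j\|^2/(j-1)!$, because $\E H_j(Z_i)$ equals $\kappa_j(Z_i)$ up to
products of cumulants.

For a general admissible sum, apply this to $Y_t$, where the error is
$O(t^N\mu^N)$. Identity \eqref{eq:debruijn} gives the result with
$F(\kappa)=\int_0^1\Phi\bigl((t^{j/2}\kappa_j)_j\bigr)\,dt/(2t)$.
\end{proof}

\subsection{Convexity and rotation invariance}
\begin{proof}[Proof of Theorem~\ref{thm:design}]
Let $(v_i)$ be a Parseval frame, and put
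\[
 \alpha=\frac kn,\qquad \Delta=\sum_i(|v_i|^2-\alpha)^2,\qquad
 \bar\kappa_j=c_j\Bigl(\sum_i|v_i|^j\Bigr)\Sigma_j,\qquad
 \kappa_j^*=c_jn\alpha^{j/2}\Sigma_j.
\]
Thus $\bar\kappa$ is the orthogonal projection of $\kappa$ onto the $O(k)$-invariant
tuples, and $\kappa^*$ is the tuple of a rescaled $L$-design. For small $\mu$, all
three tuples lie in a fixed ball about zero on which $F$ is strongly convex. The
gradient $\nabla F(\bar\kappa)$ is invariant, so it is orthogonal to
$\kappa-\bar\kappa$. Two applications of convexity give
\[
 F(\kappa)\ge F(\bar\kappa)+c\|\kappa-\bar\kappa\|^2
 \ge F(\kappa^*)+\langle\nabla F(\kappa^*),\bar\kappa-\kappa^*\rangle
    +c\|\kappa-\bar\kappa\|^2.
\]
Since $\sum_i(|v_i|^2-\alpha)=0$, Taylor's theorem gives
$\bar\kappa_4-\kappa_4^*=c_4\Delta\Sigma_4$ and $\|\bar\kappa-\kappa^*\|\le C\Delta$.
We have $\kappa_4^*=c_4k^2\Sigma_4/n$ and $\kappa_j^*=O(n^{-2})$ for $j\ge6$.
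Therefore
\[
 \nabla F(\kappa^*)=(\kappa_4^*/24,0,\ldots,0)+O(n^{-2}),
\]
and the inner product above is at least $c\Delta/n$ for large $n$. By
Proposition~\ref{prop:expansion},
\begin{equation}\label{eq:stability}
 D(E)\ge F(\kappa^*)+c\Bigl(\|\kappa-\bar\kappa\|^2+\frac\Delta n\Bigr)-C\mu^N.
\end{equation}

A frame satisfying the hypothesis of the converse statement has $\kappa=\kappa^*$
and $\mu=k/n$, so its deficit is $F(\kappa^*)+O(n^{-N})$. Such frames exist for
all large $n$ by \cite{SZ}. Now let $E$ have maximal entropy.
Theorems~\ref{thm:main} and~\ref{thm:max} give $\mu^4\le\cP(E)\le Cn^{-2}$, so
\eqref{eq:stability} applies and yields
\[
 \|\kappa-\bar\kappa\|^2+\frac\Delta n\le Cn^{-N/2}.
\]
As $N$ is arbitrary, both $\Delta$ and each fixed $\|\kappa_j-\kappa_j^*\|$ are
smaller than every power of $1/n$. Dividing the latter by $|c_j|n\alpha^{j/2}$
proves the two asserted relations. In particular $\mu=O(1/n)$ for a maximizer, so
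\eqref{eq:stability} gives $D_{n,k}\ge F(\kappa^*)-Cn^{-N}$. This proves the converse.
\end{proof}

\section{Hyperplane projections}\label{sec:hyperplane}
In codimension one the fibers of the projection are segments, and the entropy can
be computed from their lengths.

\begin{proof}[Proof of Theorem~\ref{thm:hyperplane}]
By symmetry, assume $a_i\ge0$. Let $\ell$ be the length of the chord of the cube
through $U$ in the direction $a$, and let $\tau$ be the distance from $U$ to the
boundary in that direction. The density of $PU$, evaluated at $PU$, is $2^{-n}\ell$.
Given the chord, $\tau$ is uniform on $[0,\ell]$. Hence
\[
 h(PU)=n\log2-\E\log\ell=n\log2-1-\E\log\tau.
\]
Independence of the coordinates gives $\Pr(\tau>t)=\prod_i(1-a_it/2)_+$. Thus
\[
 \E\log\tau=\Psi(a):=\int_0^\infty
   \Bigl(\prod_i(1-a_it/2)_+-\mathbf1_{\{t<1\}}\Bigr)\frac{dt}t.
\]
The function $\Psi$ is symmetric and continuous on $[0,\infty)^n\setminus\{0\}$.
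Suppose $a_1>a_2>0$, and put $t_*=2/\max_ia_i$ and $\rho(t)=\prod_{i\ge3}(1-a_it/2)$.
Differentiation under the integral gives
\[
 \frac{\partial_1\Psi}{a_1}-\frac{\partial_2\Psi}{a_2}
 =\frac{a_1-a_2}{2a_1a_2}\int_0^{t_*}\rho(t)\Bigl(1-\frac{(a_1+a_2)t}2\Bigr)dt.
\]
For $0<s\le t_*$ we have $s\le2/a_1<4/(a_1+a_2)$, and so
\[
 \int_0^s\Bigl(1-\frac{(a_1+a_2)t}2\Bigr)dt=s\Bigl(1-\frac{(a_1+a_2)s}4\Bigr)>0.
\]
On $[0,t_*)$ the function $\rho$ is positive and nonincreasing, hence a mixture of
indicators of intervals $[0,s)$. The preceding difference of derivatives is
therefore positive. Moving two unequal squared coordinates toward each other, with
their sum fixed, strictly decreases $\Psi$. By continuity this includes the case
$a_2=0$. Thus $h(PU)$ is strictly Schur concave in the squared coordinates.
\end{proof}

\end{document}
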